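# Gaussian Short-time Behaviour of Lattice Gases: Proof and Breakdown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the transverse fluctuations of driven and undriven lattice gases are Gaussian shortly after a critical quench. We prove this from the microscopic dynamics, for all transverse modes, at any positive temperature and any drive, up to times growing as a power of the volume. The proof includes the higher modes of the undriven gas, which were thought to be an exception. In the limit of fast jumps along the drive we solve the whole critical short-time regime. We prove the $t^{1/2}$ and $t^{1/8}$ laws for the two order parameters, with exact amplitudes, and show that at fixed anisotropic aspect ratio they give way to a nonlinear stochastic Cahn–Hilliard equation. The Binder cumulant then leaves zero as $t^2$, with an explicit coefficient.

---

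Few statements about the relaxation of an interacting system towards a nonequilibrium critical point can be derived from its jump rates. The driven lattice gas [1] is a case in point. Field theory predicts that its critical fluctuations are Gaussian once averaged along the drive [2]. Whether the gas with infinite drive (IDLG) follows this theory, or behaves like the randomly driven gas (RDLG), was long disputed on the basis of stationary [3,4] and short-time [5] simulations.

Basu, Volpati, Caracciolo and Gambassi [6] found numerically that a single Gaussian theory describes the early evolution of the IDLG, the RDLG and the undriven gas (LG). They reported one anomalous exponent in the LG and attributed it to non-Gaussian higher modes. Reference [7] extended the evidence to autocorrelations and other initial states. In both works the Gaussian description is checked against simulations, and its constants are not derived.

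The available analytical results do not cover this problem. The spatial central limit theorems for particle systems in Ref. [8] concern bounded time intervals, and they degenerate for the lowest mode of a conserved field, whose variance per site tends to zero. For the fast-drive limit of van Beijeren and Schulman [9], Krug, Lebowitz, Spohn and Zhang [10] obtained the critical temperature and the linear fluctuation theory by an expansion suited to the high-temperature phase. Recently, a nonlinear conserved Langevin equation was derived for the reversible one-dimensional Kac model [11].

In this Letter we first prove Gaussianity, with error bounds, for the three models of Ref. [6]. For the fast-drive limit we then prove the growth laws, compute their amplitudes, and determine when and how they fail. The proofs are in the Supplemental Material.

**Models:** Consider a periodic $L_\parallel\times L_\perp$ lattice of volume $V$, with both sides at least 4 and $L_\parallel$ even. The occupation numbers are $n_{xy}$, the spins are $\sigma_{xy}=2n_{xy}-1$, and $\mathcal H=-4\sum_{\{i,j\}}n_in_j$. A particle jumps to an empty neighbour at rate $\min\{1,e^{-\beta(\Delta\mathcal H-El)}\}$, where $l=\pm1$ for jumps along $\pm x$ and $l=0$ otherwise. The LG has $E=0$ and the IDLG has $E=\infty$. In the RDLG the sign of $E$ is drawn afresh at each attempt. Time is continuous, and its unit differs from a Monte Carlo step by a constant factor.

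Initially the rows are independent, and each is uniformly distributed among its half-filled configurations. This is the infinite-temperature state conditioned on the vanishing of all the transverse modes

$$\tilde\sigma_k=L_\parallel\sum_y e^{iky}\phi_y,\qquad \phi_y=L_\parallel^{-1}\sum_x\sigma_{xy}.$$

Let $k_1=2\pi/L_\perp$ and $\mu=\tilde\sigma_{k_1}$. The order parameters and Binder cumulants are

$$m=\frac{\langle|\mu|\rangle}{V},\qquad O=\langle|\phi_y|\rangle,\qquad g_k=2-\frac{\langle|\tilde\sigma_k|^4\rangle}{\langle|\tilde\sigma_k|^2\rangle^2},\qquad g=g_{k_1}.$$

We write $G(t,k)=\langle|\tilde\sigma_k|^2\rangle/V$ and $\hat k=2\sin(k/2)$. The symbol $\simeq$ means that the ratio of the two sides tends to one.

**Gaussian theory:** The proposal of Ref. [6] contains two separate claims. The first is that the modes are Gaussian, which gives

$$m^2=\frac{\pi}{4V}G(t,k_1),\qquad O^2=\frac{2}{\pi V}\sum_{k\ne0}G(t,k).\tag{1}$$

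References [6,7] have $\pi/4$ in the second formula too. The correct factor is $2/\pi$, because $\phi_y$ is real. The second claim is that the critical dynamics is linear, which gives

$$G(t,k)=Z\,\frac{1-e^{-2\lambda t\hat k^4}}{\hat k^2}\tag{2}$$

with unknown constants $Z$ and $\lambda$.

**IDLG, RDLG and LG:** The first claim holds in all three models. For a real nonconstant $f$, define

$$A=\sum_{x,y}f_y\sigma_{xy}(t),\qquad V_f=L_\parallel\frac{\sum_y(f_{y+1}-f_y)^2}{\max_y(f_{y+1}-f_y)^2},\qquad \varepsilon=\frac{(t+\log V)^{11/2}\log V}{\sqrt{V_f}}.$$

**Theorem 1.** *Let $0\le\beta<\infty$ and $E\in[0,\infty]$, with fixed or random sign. There are constants $c,C>0$, depending only on $\beta$, such that for $t\ge1$ and $\varepsilon\le c$,*

$$\sup_a\left|P\big(A\le a\langle A^2\rangle^{1/2}\big)-\mathcal N(a)\right|\le C\varepsilon,\qquad\left|\frac{\langle A^4\rangle}{\langle A^2\rangle^2}-3\right|\le C\varepsilon^2,\tag{3}$$

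*where $\mathcal N$ is the standard normal distribution function.*

*Moreover, fix $t\ge1$ and let both sides diverge with $\log L_\perp=\mathcal O(\log L_\parallel)$. Then the limits $a_m(t)=\lim G(t,k_1)/\hat k_1^2$ and $a_O(t)=\lim L_\perp^{-1}\sum_kG(t,k)$ exist, are positive and are independent of the aspect ratio, and*

$$m\simeq\sqrt{\frac{\pi^3a_m(t)}{L_\parallel L_\perp^3}},\qquad O\simeq\sqrt{\frac{2a_O(t)}{\pi L_\parallel}}.\tag{4}$$

Equation (4) is the data collapse observed in Ref. [6]. For a single row, $V_f=2L_\parallel$. For a mode $k\ne0,\pi$, $V_f\ge V/2$, and Eq. (3) yields, within its range,

$$|g_k(t)|\le C\,\frac{(t+\log V)^{11}\log^2V}{V}\qquad\text{uniformly in }k.\tag{5}$$

The Gaussian distribution therefore does not require criticality. The nonzero cumulant of a high LG mode, measured in Ref. [6] on a $32\times32$ lattice, is a finite-size effect at any fixed time. By Eq. (4), the anomalous law $O\sim t^{1/10}$ must come from the two-point function $G$.

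**Fast drive:** Now multiply the rates of the parallel jumps of the IDLG or RDLG by a factor that is sent to infinity on a fixed lattice [9,10]. Between transverse jumps, each row becomes uniformly distributed given its particle number. The $\phi_y$ then form a Markov chain with nonlinear rates, the same for both models. With $q=e^{-4\beta}$, its transverse diffusion constant vanishes at

$$3q^3+13q^2+20q=4,\qquad q\approx0.17845,\quad T_c\approx2.321.\tag{6}$$

We work at this point and set

$$Z=5,\qquad\lambda=\frac{10-5q-4q^2-q^3}{64}\approx0.1402,\qquad u=\frac{18+4q-13q^2-9q^3}{96}\approx0.1901.\tag{7}$$

**Theorem 2.** *In the critical fast-drive model, let $L_\perp\to\infty$ with $t\ge1$ and $t/L_\perp^4\to0$. Assume that either*

*(a) $L_\parallel/L_\perp^3\to S\in(0,\infty)$, or*

*(b) $t\le L_\parallel^{-\delta}\min\{L_\parallel^{4/3},L_\parallel^2/L_\perp\}$ for some fixed $\delta>0$.*

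*Divide $\mu$ and $\phi_y$ by the root-mean-square values given by Eqs. (2) and (7). They then converge, in law and with all moments, to standard complex and real Gaussians, respectively. In particular,*

$$m\simeq\sqrt{\frac{10\pi^3\lambda\,t}{L_\parallel L_\perp^3}},\qquad O\simeq\frac1\pi\sqrt{\frac{10\,\Gamma(3/4)}{L_\parallel}}\,(2\lambda t)^{1/8},\tag{8}$$

*where the second formula also requires $t\to\infty$.*

Case (a) is the finite-size scaling geometry of the IDLG, with anisotropy exponent $\Delta=2$, and it covers the entire window $t\ll L_\perp^4$. Case (b) includes square lattices. The next result describes the end of the window.

**Theorem 3.** *In the critical fast-drive model, let $L_\perp\to\infty$ with $L_\parallel/L_\perp^3\to S\in(0,\infty)$. Then the linearly interpolated field $\Phi(s,\xi)=\sqrt{L_\parallel/L_\perp}\,\phi_{\xi L_\perp}(sL_\perp^4)$ converges in law, uniformly on bounded time intervals and with all moments, to the solution of*

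$$\partial_s\Phi=-\lambda\,\partial_\xi^4\Phi+\frac uS\,\partial_\xi^2\Phi^3+\sqrt{10\lambda}\;\partial_\xi\zeta,\qquad\Phi(0,\cdot)=0,\tag{9}$$

*on the unit ring, where $\zeta$ is space-time white noise. The Binder cumulant $g(sL_\perp^4)$ converges to a function $g_S(s)$, and as $s\to0$,*

$$g_S(s)\simeq960\,\pi^4\lambda u\,\frac{s^2}{S}.\tag{10}$$

In lattice units the right-hand side is $960\pi^4\lambda u\,t^2/(L_\parallel L_\perp^5)$. It is positive, so the window in Theorem 2(a) is optimal: it cannot be extended to $t\le s_0L_\perp^4$ for any $s_0>0$.

**Conclusions:** For the IDLG, RDLG and LG we have proved the short-time Gaussian distribution and the size dependence of both order parameters. For the fast drive we have also obtained the growth exponents, their amplitudes, the nonlinear crossover and the leading non-Gaussian correction.

At a finite ratio of jump rates we have not determined how $a_m(t)$ and $a_O(t)$ grow. The current is then not a gradient, which complicates even the equilibrium problem [12]. Also, the window in Eq. (5) reaches the relaxation time only on very long strips.

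We end with a conjecture for those models. Equation (10) has the form $g\propto(\xi_\parallel\xi_\perp/V)(\xi_\perp/L_\perp)^4$, where $\xi_\perp\sim t^{1/z}$, $\xi_\parallel\sim\xi_\perp^{1+\Delta}$ and $z$ is the dynamic exponent. If this form is general, then $g\propto t^{(6+\Delta)/z}$. The exponents tabulated in Ref. [6] give about $1.76$ for the RDLG and $8/5$ for the LG, so a transverse observable would distinguish universality classes already at short times.

---

# Supplemental Material

We write $N=L_\parallel$ and $K=L_\perp$. The positive constants $c,C$ may change from line to line.

## Gaussian Fluctuations in the IDLG, RDLG and LG

We express $A$ through local currents, bound its variance from below, and show that its generating function has no zeros near the origin.

**Locality:** Give each bond a Poisson clock of rate 2. Each ring carries an independent mark, which determines the sign of the random drive and accepts the jump with probability half its rate. Acceptance probabilities for transverse jumps and for jumps along $+x$ lie in $[c,1/2]$. The *coordinates* of the process are the initial spins and the marked clocks on $[0,t]$.

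Set $d_y=f_{y+1}-f_y$ and normalize $\max|d_y|=1$. Let $J_{xy}$ be the net number of particles that have crossed from $(x,y)$ to $(x,y+1)$. Since all row sums vanish initially,

$$A=2\sum_{x,y}d_yJ_{xy}.\tag{S1}$$

Translation invariance gives $\langle\sigma_{xy}\rangle=\langle A\rangle=0$.

Call two bonds adjacent if they have endpoints at distance at most one. Define $J^{(r)}_{xy}$ by switching off all clocks farther than $r$ from the bond and capping the resulting current at $\pm r$. It depends on at most $Cr^2$ coordinates.

The switched-off clocks can influence the bond only through a time-ordered chain of at least $n=\lfloor r/4\rfloor$ rings on successively adjacent bonds. Such a chain exists with probability at most $(Ct)^n/n!$. The cap matters only if the bond rings more than $r$ times. Hence, for every initial configuration and a suitable $C_0$,

$$P\big(J_{xy}^{(r)}\ne J_{xy}\big)\le Ce^{-r}\qquad(r\ge C_0t).\tag{S2}$$

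The same bound holds for a spin computed with the distant clocks switched off.

Suppose that $F,F'$ depend on disjoint sets of at most $n,n'$ coordinates. Let $\bar F,\bar F'$ be their averages over the clocks. Then

$$|\mathrm{Cov}(F,F')|\le Cnn'\,\sup|\bar F|\,\sup|\bar F'|/N.\tag{S3}$$

This is trivial if $n+n'>N/2$. Otherwise, draw the spins entering $F$ one at a time. Changing the spins entering $F'$ alters each conditional probability by at most $2n'/N$, which proves (S3). If the two sets involve different rows, the covariance is zero.

**Variance:** We claim that, under the hypotheses of Theorem 1,

$$\langle A^2\rangle\ge cV_f/t.\tag{S4}$$

Let $p_\perp$ and $p_\parallel$ be the probabilities that two transverse or parallel neighbours differ. Take $r=C_1t$ with $C_1$ large, and two sites at distance $3r$ along the longer side of the lattice. That side is at least $\sqrt{V_f}\ge t^{11/2}/\varepsilon$. For small $\varepsilon$, Eqs. (S2) and (S3) show that the two spins differ with probability at least $1/4$ at any time up to $t$. A union bound along the segment joining them gives $p_\perp\ge c/t$ if $K\ge N$, and $p_\parallel\ge c/t$ otherwise.

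In the second case, note that the parallel patterns $10$ and $01$ are equally likely. Given $10$ at time $t-2/3$, two evolutions during the next $1/3$ time unit have probability at least $c$: nothing happens nearby, or only that particle jumps forward. In one of them, the first site ends up different from its upper neighbour. Thus $p_\perp(t-1/3)\ge c/t$ in both cases.

Call a transverse bond *free* if its spins differ at $t-1/3$, it rings exactly once in $[t-1/3,t]$, and no adjacent bond rings in that interval. This has probability at least $c/t$. Condition on everything except the marks of these rings. The exchanges on free bonds are then independent and affect no other update. Each has probability in $[c,1/2]$ and changes $A$ by $\pm2d_y$. The conditional variance is at least $c\sum_{\rm free}d_y^2$, and averaging gives (S4).

**Zeros and cumulants:** The next lemma adapts the induction over pinned variables that Barvinok and Soberón [13] used for partition functions with fixed multiplicities.

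**Lemma 1.** *Suppose that altering any one coordinate changes $F$ by at most $b$, and that this change depends on a fixed set of at most $n$ coordinates. Then $\langle e^{zF}\rangle\ne0$ for $|z|\le1/(64nb)$.*

*Proof.* A pinning $\omega$ fixes some coordinates, compatibly with half-filled rows. Put $\mathcal Z(\omega)=\langle e^{zF}|\omega\rangle$ and $\eta=1/(2n)$. We prove two statements by induction on the number of unpinned coordinates.

(A) $\mathcal Z(\omega)\neq0$, and $|\mathcal Z(\omega^+)/\mathcal Z(\omega)-1|\le\eta$ whenever $\omega^+$ pins one more coordinate.

(B) $|\mathcal Z(\omega')/\mathcal Z(\omega)-1|\le\eta/4$ whenever $\omega'$ is obtained by changing a pinned clock or swapping two pinned spins of one row.

Statement (A) is trivial when everything is pinned.

Assume (A) at the present level and all earlier ones. The unpinned coordinates have the same law under $\omega$ and $\omega'$. The change in $F$ is at most $2b$ and depends on at most $2n$ of them. Pinning these one at a time and averaging over their values gives

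$$|\mathcal Z(\omega')-\mathcal Z(\omega)|\le(1+\eta)^{2n}(e^{2b|z|}-1)|\mathcal Z(\omega)|\le\tfrac\eta4|\mathcal Z(\omega)|,$$

which is (B).

To prove (A) at the next level, compare two admissible values of an unpinned coordinate $i$. For a clock, (B) applies directly. For a spin, exchangeability gives

$$\mathcal Z(\omega,\sigma_i=\pm)=\operatorname*{avg}_j\,\mathcal Z(\omega,\sigma_i=\pm,\sigma_j=\mp),$$

where $j$ runs over the other unpinned sites of the row. Applying (B) and then (A) to each term, the two values have relative difference at most $(\eta/4)(1+\eta)\le\eta/2$. Since $\mathcal Z(\omega)$ is an average of the $\mathcal Z(\omega^+)$, we get $|\mathcal Z(\omega)/\mathcal Z(\omega^+)-1|\le\eta/2$. This implies (A). ∎

That the absence of zeros forces Gaussian behaviour is known [14]. We need a version for cumulants, which we prove with the reflection idea of Michelen and Sahasrabudhe and of Eremenko and Fryntov.

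**Lemma 2.** *Let $F$ be real, with $|F|\le M$ and $\langle e^{zF}\rangle\ne0$ for $|z|\le\delta$. For $0<\rho\le\delta/4$ and $p\ge3$, its cumulants satisfy*

$$|\kappa_p|\le p!\,\rho^{2-p}\big(\kappa_2+CM\rho^{-1}e^{-\pi\delta/8\rho}\big).$$

*Proof.* Let $h(z)=\log\langle e^{zF}\rangle$ and $U=\mathrm{Re}\,h$. Since $U\le\delta M$, the Borel–Carathéodory inequality gives $|h'|\le M'=CM$ for $|z|\le3\delta/4$. Fix $0<y\le\rho$. On the rectangle $|x|\le\delta/2$, $0\le y'\le y$, consider the harmonic function

$$U(x+iy')-U\big(x+i(2y-y')\big)+2M'y\,\frac{\cosh(\pi x/2y)\cos(\pi y'/2y)}{\cosh(\pi\delta/4y)}.$$

It is nonnegative on the bottom side, because $U(x+2iy)\le U(x)$. It is nonnegative on the vertical sides, because $\cos(\pi y'/2y)\ge1-y'/y$. It vanishes on the top side. By the maximum principle, its $y'$-derivative on the top side is nonpositive. As $\partial_yU=-\mathrm{Im}\,h'$, for $|x|\le\delta/4$ we obtain

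$$\mathrm{Im}\,h'(x+iy)\ge-\tau,\qquad\tau=\pi M'e^{-\pi\delta/8\rho}.$$

Now $\mathrm{Im}\,h'(\rho e^{i\theta})=\sum_{j\ge1}b_j\sin j\theta$ with $b_j=\kappa_{j+1}\rho^j/j!$. Integrate the nonnegative function $\mathrm{Im}\,h'+\tau$ against $j\sin\theta\pm\sin j\theta\ge0$ over $[0,\pi]$. This gives $|b_j|\le j(b_1+3\tau)$, and the claim follows. ∎

**Proof of Eqs. (3) and (5):** Take $R=\lceil C_0t+20\log V\rceil$, and define $F$ by replacing $J$ with $J^{(R)}$ in (S1). For small $\varepsilon$ we have $R^5\le\sqrt V$. Both $|A|$ and $|F|$ are at most $2V^2$, and $P(A\ne F)\le CV^{-19}$. Their first four moments thus differ by $\mathcal O(V^{-11})$, so it suffices to treat $F$.

Lemma 1 applies with $b=CR^3$ and $n=CR^2$, giving $\delta=cR^{-5}$. Lemma 2 with $\rho=\delta/(12\log V)$, together with (S4), gives

$$|\kappa_p|/\kappa_2^{p/2}\le p!\,(C\varepsilon)^{p-2}\qquad(p\ge3).$$

The case $p=4$ is the second bound in (3). The first follows from Corollary 2.1 of Ref. [15]: if a standardized variable has $|\kappa_p|\le p!\,\gamma^{p-2}$ for all $p\ge3$, its distribution function is within $C\gamma$ of $\mathcal N$.

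For $k\ne0,\pi$, put $A_\theta=\mathrm{Re}(e^{i\theta}\tilde\sigma_k)$. By translation invariance, $\langle A_\theta^2\rangle=VG/2$. The average over $\theta$ of $\langle A_\theta^4\rangle/\langle A_\theta^2\rangle^2-3$ equals $-3g_k/2$, which proves (5). Also, $|\tilde\sigma_k|$ is $\pi/2$ times the average of $|A_\theta|$. Hence (3) implies that each formula in (1) holds asymptotically when the corresponding $\varepsilon$ tends to zero.

**Proof of Eq. (4):** Fix $t$ and set $c_y=\sum_x\mathrm{Cov}(J_{00},J_{xy})$. By (S1),

$$G(t,k)=4\hat k^2\sum_yc_ye^{iky},\qquad K^{-1}\sum_kG(t,k)=8(c_0-c_1).$$

Expand each current in the telescoping series of the $J^{(r)}$. By (S2), the term of index $r$ has second moment at most $Cr^2e^{-r}$, given any initial configuration. Use the Cauchy–Schwarz inequality for overlapping supports and (S3) for disjoint ones. The indices $r,r'$ then contribute at most $C(rr')^3e^{-(r+r')/2}$ to $c_y$, and nothing if $|y|>r+r'+C$.

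Each such contribution converges. The finitely many overlapping covariances tend to their values for independent initial spins. The remaining ones are, by exchangeability, all equal to one rational function of $N$. This function is $\mathcal O(1/N)$, so their sum has a limit.

Dominated convergence now gives $a_m$ and $a_O$, which are positive by (S4). Inserting them in (1) gives (4). ∎

## The Current in the Fast-drive Limit

Let $NR_y^+$ and $NR_y^-$ be the total jump rates from row $y$ to row $y+1$ and back, and put $j_y=2(R_y^+-R_y^-)$. We write $\nabla$ and $\nabla^-$ for forward and backward differences, and $\nabla^2=\nabla^-\nabla$. Then

$$d\phi=-\nabla^-(j\,dt+dM).\tag{S5}$$

The $M_y$ are orthogonal martingales with jumps $\pm2/N$ and brackets $d\langle M_y\rangle=4(R_y^++R_y^-)\,dt/N$. From now on $d_y=\phi_{y+1}-\phi_y$, and $\|\cdot\|$ is the supremum norm.

**Lemma 3.** *At the point (6), $j=\lambda\nabla\nabla^2\phi-\nabla(u\phi^3+h)+r$, where*

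$$\|h\|\le C\|\phi\|^2\|d\|,\qquad\|r\|\le C\big(\|d\|^3+\|\phi\|^4\|d\|+\|d\|/N\big).$$

*Moreover, $d\langle M_y\rangle/dt=(10\lambda/N)\,[1+\mathcal O(\|\phi\|+1/N)]$.*

*Proof.* Put $w_i=\min\{1,q^i\}$. The rate $R_y^+$ is the average of $n_{xy}(1-n_{x,y+1})w_{a-b}$, where $a$ and $b$ count the particles on the three other neighbours of the departure and arrival sites. This involves at most three sites per row. So $j_y$ is a polynomial of bounded degree in $\phi_{y-1},\dots,\phi_{y+2}$, and its coefficients are within $\mathcal O(1/N)$ of those of the polynomial $j_y^\infty$ computed with independent sites.

Both polynomials change sign when the order of the four rows is reversed, so they vanish on constant profiles. Thus $|j-j^\infty|\le C\|d\|/N$. By particle-hole symmetry, $j^\infty$ is odd in $\phi$.

For a constant profile let $\chi=(1-\phi^2)/4$. Then $a-b$ is a sum of three independent variables, each equal to $+1$, $-1$, $0$ with probabilities $\chi$, $\chi$, $1-2\chi$. The mean of $w_{a-b}$ is

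$$W=1-(1-q)(3\chi-12\chi^2+15\chi^3)-(1-q^2)(3\chi^2-6\chi^3)-(1-q^3)\chi^3.$$

Differentiate this mean with respect to the density at one neighbour of the arrival site, and subtract the corresponding derivative for the departure site. With $Y$ the sum of two of the three variables, the result is

$$B=\langle w_{Y-1}-w_{Y+1}\rangle=(1-q)(1-4\chi+6\chi^2)+(1-q^2)(2\chi-4\chi^2)+(q-q^3)\chi^2.$$

Each of the two sites has two such neighbours in its own row and one in the outer row. To first order in the gradients, therefore,

$$j_y^\infty=-Wd_y+\chi B\,(d_{y-1}+3d_y+d_{y+1})=-(W-5\chi B)\,d_y+\chi B\,\nabla^2d_y.$$

Expanding about $\phi=0$ gives

$$W-5\chi B=\frac{3q^3+13q^2+20q-4}{32}+3u\phi^2+\mathcal O(\phi^4),\qquad\chi B=\lambda+\mathcal O(\phi^2).$$

This identifies the point (6) and the linear part of $j^\infty$. It also gives the bracket, since $R^\pm=W/4+\mathcal O(1/N)$ and $W=5\lambda$ at $\phi=0$.

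Terms of degree five or more are $\mathcal O(\|\phi\|^4\|d\|)$. For the cubic part, put $\psi=(\phi_y+\phi_{y+1})/2$. Reversal of the rows fixes $\psi$ and sends $d_{y+i}$ to $-d_{y-i}$. Up to $\mathcal O(\|d\|^3)$, the cubic part must then be

$$-3u\psi^2d_y+c_1\psi^2\nabla^2d_y+c_2\psi\,(d_{y+1}^2-d_{y-1}^2)+c_3\psi\,d_y(d_{y+1}-d_{y-1})$$

for some constants $c_i$. To the same accuracy, each term is a gradient:

$$\begin{aligned}
3\psi^2d_y&\approx\nabla(\phi_y^3),\\
\psi\,(d_{y+1}^2-d_{y-1}^2)&\approx\nabla\big[\phi_y(d_y^2+d_{y-1}^2)\big],\\
\psi\,d_y(d_{y+1}-d_{y-1})&\approx\nabla\big[\phi_yd_yd_{y-1}\big],\\
\psi^2\nabla^2d_y&\approx\nabla\big[\phi_y^2(d_y-d_{y-1})-\phi_yd_yd_{y-1}\big].
\end{aligned}$$

The three square brackets are $\mathcal O(\|\phi\|^2\|d\|)$, and they make up $h$. ∎

## Growth Laws and Scaling Limit

In what follows, $\|\cdot\|$ also includes the supremum over times up to the one considered.

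**Linear part:** Let $P_t=e^{-\lambda t\nabla^4}$. Equation (S5) and Lemma 3 give

$$\phi=X+\int_0^tP_{t-t'}\big[\nabla^2(u\phi^3+h)-\nabla^-r\big]dt',\qquad X=-\int_0^tP_{t-t'}\nabla^-dM.\tag{S6}$$

As operators on bounded functions,

$$\|\nabla^iP_t\|\le Ct^{-i/4}\qquad(i=0,1,2,3).\tag{S7}$$

This is immediate for $t\le1$. For $t\ge1$, Plancherel's formula shows that the kernel $p$ on $\mathbb Z$ obeys $\|p\|_2\le Ct^{-i/4-1/8}$ and $\|yp\|_2\le Ct^{-i/4+1/8}$. Then use $\|p\|_1\le C(t^{1/8}\|p\|_2+t^{-1/8}\|yp\|_2)$ and periodize.

Any linear functional of $X$ is the terminal value of a martingale. We use the Burkholder–Rosenthal inequality: a martingale with bracket at most $v$ and jumps at most $b$ has $L^p$ norm at most $C_p(\sqrt v+b)$. The brackets here are always at most a constant times the variances computed from (2), and the jumps of $X_y$ are $\mathcal O(1/N)$. With $\ell=t^{1/4}\ge1$, the $L^p$ norms of $X_y$ and $\nabla X_y$ are therefore at most $C_p\sqrt{\ell/N}$ and $C_p/\sqrt N$.

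After an integer time $n$ and before the next, $X$ changes by at most $C\|\nabla X(n)\|+C\sup\|M-M(n)\|$. The last term is controlled by Doob's inequality. In all our regimes $K$ and $t$ are bounded by powers of $N$. A union bound thus shows that for every $\epsilon>0$ the event

$$\|X\|\le N^\epsilon\sqrt{\ell/N},\qquad\|\nabla X\|\le N^\epsilon/\sqrt N\tag{S8}$$

fails with probability smaller than any inverse power of $N$. Since $|\phi|\le1$, its complement is negligible in all the moments below.

We shall show that $\|\phi\|\to0$ on this event. By Lemma 3, the brackets are then asymptotic to those of the Gaussian theory with $2\lambda Z=10\lambda$. The jumps are negligible compared with the standard deviations: $1/N$ against $\sqrt{\ell/N}$ for a row, and $k_1$ against $k_1\sqrt{tV}$ for $\mu$. The martingale central limit theorem and the $L^p$ bounds then give the conclusions of Theorem 2 for $X$. It remains to control $\phi-X$.

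**Proof of Theorem 2(b):** Take $\epsilon=\delta/20$ and work on the event (S8). The difference $\phi-X$ is continuous in time and starts at zero. As long as it also obeys (S8), Lemma 3 gives

$$\|u\phi^3+h\|\le CN^{3\epsilon}(\ell/N)^{3/2},\qquad\|r\|\le CN^{5\epsilon-3/2}.$$

By (S6) and (S7),

$$\frac{\|\phi-X\|}{\sqrt{\ell/N}}+\sqrt N\,\|\nabla(\phi-X)\|\le CN^{5\epsilon}\frac{\ell^3}{N}\le CN^{-\delta/2}.$$

So these bounds persist up to time $t$, and $\|\phi\|\to0$.

The contribution of $\phi-X$ to $\mu$ is at most $Vt\,(k_1^2\|u\phi^3+h\|+k_1\|r\|)$. After division by $k_1\sqrt{tV}$, and using $\ell\le K$, this is at most $CN^{5\epsilon}(\ell^3+\sqrt{tK})/N\to0$.

Equation (8) now follows from (1), (2) and $\int_0^\infty(1-e^{-x^4})x^{-2}dx=\Gamma(3/4)$. ∎

**Nonlinear estimate:** Suppose now that $N/K^3\to S$. Rescale $s=t/K^4\le s_0$, $\xi=y/K$ and $\partial=K\nabla$, and divide the fields by $\alpha=\sqrt{K/N}$. We keep the name $X$ for the rescaled linear part and put $a=uK^3/N$. Spatial $L^p$ norms and the scalar product $(\cdot,\cdot)$ now have weight $1/K$ per site.

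Subtracting the stochastic convolution and estimating the remainder is the method of Da Prato and Debussche [16], also used in Ref. [11]. We need a bound that is polynomial and uniform in $K$.

**Lemma 4.** *Let $Y$ have zero spatial mean, and let $\partial_sv=-\lambda\partial^4v+a\partial^2(v+Y)^3$ with $v(0)=0$. Then $\|v\|+\|\partial v\|\le C(1+\|Y\|)^{27}$.*

*Proof.* Test the equation with $(-\partial^2)^{-1}v$. Since $v(v+Y)^3\ge v^4/2-CY^4$, we get $\int\|v\|_4^4\,ds\le C\|Y\|^4$.

Next test with $v$. Summation by parts gives $(\partial^2v,v^3)\le0$, so

$$\frac{d}{ds}\|v\|_2^2+\lambda\|\partial^2v\|_2^2\le C\big(\|Y\|^2\|v\|_4^4+\|Y\|^6\big).$$

Hence $\sup_s\|v\|_2^2+\int\|\partial^2v\|_2^2\,ds\le C\|Y\|^6$.

For functions of zero mean, $\|v\|_\infty^2\le C\|v\|_2\|\partial v\|_2$ and $\|\partial v\|_2^2\le\|v\|_2\|\partial^2v\|_2$. Therefore $\int\|v\|_\infty^8\,ds\le C\|Y\|^{24}$. By (S7) and Hölder's inequality with exponents $8/5$ and $8/3$,

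$$\|v(s)\|_\infty\le C\int_0^s(s-s')^{-1/2}\|v+Y\|_\infty^3\,ds'\le C(1+\|Y\|)^9.$$

Inserting this bound into the same formula with the kernel $(s-s')^{-3/4}$ bounds $\partial v$. ∎

**Proof of Theorem 2(a) and of Eq. (9):** Write $\Phi=X+\varrho+v$, where $\varrho$ is the contribution of $h$ and $r$ to (S6). Then $v$ solves the equation of Lemma 4 with $Y=X+\varrho$. The rescaled sources of $\varrho$ are $K^2h/\alpha$ and $K^3r/\alpha$.

Work on the event (S8), with $\epsilon$ small, up to the first time at which $\|\varrho\|+\|\partial\varrho\|=1$. Lemma 4 gives $\|\Phi\|\le K^{1/12}$ and $\|\nabla\Phi\|\le K^{-5/12}$ for large $K$. Since $\alpha\le C/K$, Lemma 3 yields

$$K^2\|h\|/\alpha\le C\|\Phi\|^2\|\nabla\Phi\|\le CK^{-1/4},$$

$$K^3\|r\|/\alpha\le C\big(K\|\nabla\Phi\|^3+K^{-1}\|\Phi\|^4\|\nabla\Phi\|+\|\nabla\Phi\|\big)\le CK^{-1/4}.$$

By (S7), $\|\varrho\|+\|\partial\varrho\|\le CK^{-1/4}$. As $\varrho$ is continuous, the stopping time is not reached before $s_0$. In particular, $\|\phi\|\to0$ and $\|\Phi\|\le C(1+\|X\|)^{27}$.

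On the grid of sites and integer microscopic times, Plancherel's formula and the Burkholder–Rosenthal inequality bound the $L^p$ norm of an increment of $X$ by $C_p(|s-s'|^{1/8}+|\xi-\xi'|^{1/2})$. The variation between grid times is $\mathcal O(N^\epsilon K^{-1/2})$. Kolmogorov's criterion gives tightness of $X$, and uniform bounds on all moments of $\|X\|$, hence of $\|\Phi\|$. By the martingale central limit theorem, $X$ converges to the solution of (9) with $u=0$.

Realize this convergence almost surely. The functions $v$ are uniformly Lipschitz in space, and each of their Fourier modes is uniformly Lipschitz in time, so they form a precompact family. Passing to the limit mode by mode, every limit point of $\Phi$ solves

$$\Phi=X+\mathcal K\Phi^3,\qquad(\mathcal Kf)(s)=a\int_0^s\partial_\xi^2e^{-\lambda(s-s')\partial_\xi^4}f(s')\,ds',\qquad a=\frac uS.\tag{S9}$$

This is the integral form of (9). Since $\|\mathcal Kf\|\le C\sqrt s\,\|f\|$, bounded solutions are unique. This proves convergence in law, and the moment bounds give convergence of moments. The same construction solves (S9), with the bound of Lemma 4, for any continuous input of zero mean.

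Finally, let $s=t/K^4\to0$. On the event (S8), Eq. (S6) gives $\|\Phi-X\|\le Cs^{1/2}(1+\|\Phi\|^3)$, and it bounds the lowest mode of $\Phi-X$ by $Cs(1+\|\Phi\|^3)$. The corresponding standard deviations of $X$ are of order $s^{1/8}$ and $s^{1/2}$. Both corrections are negligible in every $L^p$, which proves Theorem 2(a). ∎

## Onset of the Binder Cumulant

It remains to derive (10) from (S9). Put $f_1=\int_0^1e^{2\pi i\xi}f\,d\xi$, so that $|(\mathcal Kf)_1|\le Cs\|f\|$. We write $f\prec s^\gamma$ if every $L^p$ norm of $\|f\|$ is $\mathcal O(s^{\gamma-\epsilon})$ for every $\epsilon>0$.

Split $X=X'+\psi_0$, where $\psi_0$ consists of the modes $\pm1$. The two parts are independent, with $X'\prec s^{1/8}$ and $\psi_0\prec s^{1/2}$. Let $\Phi'$ solve (S9) with input $X'$. Lemma 4 and (S9) give $\Phi,\Phi'\prec s^{1/8}$. The probability that either exceeds 1 in norm is thus smaller than any power of $s$, and this event can be neglected.

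The difference $\psi=\Phi-\Phi'$ obeys

$$\psi=\psi_0+\mathcal K\big(3\Phi'^2\psi+3\Phi'\psi^2+\psi^3\big),$$

so $\psi\prec s^{1/2}$. For small $s$, define $\bar\psi$ by $\bar\psi=\psi_0+\mathcal K(3\Phi'^2\bar\psi)$ when $\|\Phi'\|\le1$, and $\bar\psi=0$ otherwise. For given $X'$, it is linear in $\psi_0$. The bound on $\mathcal K$ gives $\psi-\bar\psi\prec s^{13/8}$ and $\psi-\psi_0\prec s^{5/4}$. Consequently,

$$\Phi_1=X_1+\Phi_1'+Q,\qquad X_1\prec s^{1/2},\quad\Phi_1'\prec s^{11/8},\quad Q\prec s^{7/4},$$

where

$$Q=\big[\mathcal K(3\Phi'^2\bar\psi+3\Phi'\bar\psi^2)\big]_1+\big[\mathcal K\psi_0^3\big]_1+Q',\qquad Q'\prec s^{23/8}.\tag{S10}$$

By translation invariance, $g_S=-\kappa/\langle|\Phi_1|^2\rangle^2$, where $\kappa$ is the joint cumulant of $\Phi_1,\Phi_1,\Phi_1^*,\Phi_1^*$. Expand $\kappa$ multilinearly.

- The terms without $Q$ add up to the cumulant of $\Phi_1'$, because $X_1$ is Gaussian and independent of $\Phi_1'$. This is $\prec s^{11/2}$.
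- A term containing $Q$ and a further factor $Q$ or $\Phi_1'$ is $\prec s^{7/4+11/8+1}=s^{33/8}$.
- Four terms remain, each with one factor $Q$ or $Q^*$ and three Gaussian factors.

In these four terms, the first part of (S10) contributes nothing. Given $X'$, it is a polynomial of degree at most two in the Gaussian field $\psi_0$, so its joint cumulant with three linear functionals of $\psi_0$ vanishes. The part $Q'$ contributes $\prec s^{35/8}$.

For the middle part, use $[\psi_0^3]_1=3|X_1|^2X_1$ and

$$\langle X_1(s')X_1^*(s)\rangle=\nu s'\,[1+\mathcal O(s)],\qquad\nu=10\lambda(2\pi)^2,\quad s'\le s.$$

Each of the four terms has two Wick pairings, so

$$\kappa=-4\cdot3\cdot2\;a(2\pi)^2\int_0^s(\nu s')^3ds'+o(s^4)=-6a(2\pi)^2\nu^3s^4+o(s^4).$$

Since $\langle|\Phi_1|^2\rangle\simeq\nu s$, we find $g_S\simeq6a(2\pi)^2\nu s^2=960\pi^4\lambda u\,s^2/S$. This completes the proof of Theorem 3. ∎

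## References

[1] S. Katz, J. L. Lebowitz and H. Spohn, Phys. Rev. B **28**, 1655 (1983).

[2] H. K. Janssen and B. Schmittmann, Z. Phys. B **64**, 503 (1986); K.-t. Leung and J. L. Cardy, J. Stat. Phys. **44**, 567 (1986).

[3] A. Achahbar, P. L. Garrido, J. Marro and M. A. Muñoz, Phys. Rev. Lett. **87**, 195702 (2001).

[4] S. Caracciolo, A. Gambassi, M. Gubinelli and A. Pelissetto, arXiv:cond-mat/0312175.

[5] E. V. Albano and G. Saracco, Phys. Rev. Lett. **88**, 145701 (2002); G. L. Daquila and U. C. Täuber, arXiv:1112.1605.

[6] U. Basu, V. Volpati, S. Caracciolo and A. Gambassi, arXiv:1607.01689.

[7] V. Volpati, U. Basu, S. Caracciolo and A. Gambassi, arXiv:1708.07035.

[8] M. D. Penrose, arXiv:math/0703072; P. Doukhan, G. Lang, S. Louhichi and B. Ycart, arXiv:math-ph/0509041.

[9] H. van Beijeren and L. S. Schulman, Phys. Rev. Lett. **53**, 806 (1984).

[10] J. Krug, J. L. Lebowitz, H. Spohn and M. Q. Zhang, J. Stat. Phys. **44**, 535 (1986).

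[11] Q. Zhang, arXiv:2603.29923.

[12] A. Hazra, A. Bandyopadhyay, R. Sen and P. Pradhan, arXiv:2612.38966.

[13] A. Barvinok and P. Soberón, J. Combin. Theory Ser. A **137**, 1 (2016).

[14] J. L. Lebowitz, B. Pittel, D. Ruelle and E. R. Speer, arXiv:1408.4153; M. Michelen and J. Sahasrabudhe, arXiv:1908.09020; A. Eremenko and A. Fryntov, *Stability in the Marcinkiewicz theorem* (2021); T.-C. Dinh, S. Ghosh, H.-S. Tran and M.-H. Tran, arXiv:2107.08469.

[15] L. Saulis and V. A. Statulevičius, *Limit Theorems for Large Deviations* (Kluwer, 1991).

[16] G. Da Prato and A. Debussche, Nonlinear Anal. **26**, 241 (1996).
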